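\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\sC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}
\title[Big tangent bundles and singular K\"ahler metrics]{Big tangent bundles and singular K\"ahler metrics with semi-positive bisectional curvature}
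\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact K\"ahler manifolds carrying a singular K\"ahler metric with semi-positive holomorphic bisectional curvature. The volume may be infinite, and the tangent bundle need not be nef. We prove that such a manifold is rationally connected if and only if its anti-canonical bundle is big. If every effective divisor is nef, these conditions are equivalent to the bigness of the tangent bundle. The manifolds which then occur are exactly the products of smooth projective equivariant compactifications of vector groups with Picard number one.
\end{abstract}

\maketitle

{\footnotesize\textbf{MSC classes}: 53C55, 32J25, 14J45, 14E30.}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

The theorems of Mori \cite{Mori} and Siu--Yau \cite{SY} characterize projective space by the positivity of its tangent bundle. Mok \cite{Mok} determined the compact K\"ahler manifolds with semi-positive holomorphic bisectional curvature. Campana--Peternell \cite{CP} and Demailly--Peternell--Schneider \cite{DPS} studied the algebraic counterpart, the manifolds with nef tangent bundle. Yang related the curvature condition to the bigness of $TX$, that is, of the tautological line bundle of $\P(T^*X)$.

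\begin{theorem}[{\cite[Theorem~1.2]{Yang}}]\label{yang}
For a compact K\"ahler manifold $(X,\omega)$ of dimension $n$ with semi-positive holomorphic bisectional curvature, the following four conditions are equivalent: $X$ is Fano; $TX$ is big; $K_X^{-1}$ is big; $c_1^n(X)>0$.
\end{theorem}

\noindent Jiang and Li have recently posted a proof of the Campana--Peternell conjecture \cite{JL}. Together with \cite{DPS}, it extends Theorem \ref{yang} to all compact K\"ahler manifolds with nef tangent bundle (see also \cite{Wang}). We do not use these preprints.

In this paper we go beyond the nef case by allowing the metric to be singular. A \emph{semi-positive singular Hermitian metric} on $X$ is a Griffiths semi-positive singular Hermitian metric on $TX$ in the sense of \cite{BP,Raufi}. We call it \emph{K\"ahler} if its torsion vanishes almost everywhere (Definition \ref{def}). For instance, let $\omega$ be a K\"ahler metric with semi-positive bisectional curvature on a dense Zariski open subset of $X$. Then $\omega$ is such a metric as soon as it is bounded below by a smooth metric of $X$. We assume no regularity, and the K\"ahler form need not extend to a current on $X$. Thus the flat metrics of $(\C^*)^n$ and $\C^n$ are allowed on all smooth equivariant compactifications of these groups.

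Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a compact K\"ahler manifold of dimension $n$ with a semi-positive singular K\"ahler metric. The following are equivalent:
\begin{enumerate}
\item $X$ is projective and rationally connected;
\item $K_X^{-1}$ is big;
\item some Chern number of $X$ is nonzero.
\end{enumerate}
They hold whenever $TX$ is big. If every effective divisor on $X$ is nef, they are also equivalent to each of the following:
\begin{enumerate}\setcounter{enumi}{3}
\item $X$ is Fano;
\item $TX$ is big;
\item $c_1^n(X)>0$.
\end{enumerate}
\end{theorem}

\noindent The condition on divisors holds if $b_2(X)=1$. It also holds if the metric is smooth \cite[Corollary~1.5]{Dem}, so Theorem \ref{main} contains Theorem \ref{yang}. It cannot be dropped for (4) or (6). We have not been able to decide whether it can be dropped for (5). The K\"ahler condition on the metric is necessary for (5), even when $b_2(X)=1$ (Example \ref{sharp}).

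Hosono, Iwai and Matsumura asked whether a rationally connected manifold with pseudo-effective tangent bundle has big anti-canonical bundle \cite[Problem~3.12]{HIM}; the problem is raised again in \cite{MZ}. The answer is yes for nef tangent bundles \cite{DPS} and for almost homogeneous manifolds \cite{FZ}. The implication $(1)\Rightarrow(2)$ answers it in every dimension when the positivity comes from a singular K\"ahler metric.

For smooth metrics, the manifolds satisfying the conditions of Theorem \ref{yang} are biholomorphic to Hermitian symmetric spaces \cite[Theorem~1.6]{Yang}. Singular metrics single out a larger class. An \emph{equivariant compactification} of the vector group $\G_a^n=(\C^n,+)$ is a projective $n$-fold on which this group acts algebraically with an open orbit.

\begin{theorem}\label{classify}
Let $X$ be a projective manifold on which every effective divisor is nef. The following are equivalent:
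\begin{enumerate}
\item $TX$ is big and $X$ has a semi-positive singular K\"ahler metric;
\item $X\cong X_1\times\cdots\times X_r$, where each $X_i$ is a Fano manifold of Picard number one and an equivariant compactification of a vector group.
\end{enumerate}
\end{theorem}

\noindent Non-homogeneous manifolds occur, for example the smooth linear sections of codimension one and two of the Grassmannian $\mathrm{Gr}(2,5)$ (see \cite{FM}). On the other hand, by Theorem \ref{classify} and \cite{Arz}, a rational homogeneous manifold which is not Hermitian symmetric, such as $\P(T^*\P^2)$, has no semi-positive K\"ahler metric, however singular.

The proof also gives a result on Hermitian metrics. Varieties of minimal rational tangents are recalled in Section \ref{one}.

\begin{theorem}\label{herm}
Let $X$ be a Fano manifold of Picard number one with non-linear varieties of minimal rational tangents. Then $X$ has a semi-positive singular Hermitian metric if and only if $\mathrm{Aut}(X)$ has an open orbit. The dual of every such metric has the form $\sum c_{ab}\,v_a\otimes\bar v_b$ with $c_{ab}\in\C$ and $v_a\in H^0(X,TX)$.
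\end{theorem}

The proof of Theorem \ref{yang} relies on the K\"ahler--Ricci flow. We use instead the minimal model program, which was applied to pseudo-effective tangent sheaves by Matsumura \cite{Mat}, and minimal rational curves. The idea that these curves constrain a semi-positive metric goes back to Mok \cite{Mok}. Continuation along them, and the use of the trivial summands of their normal bundles, come from the work of Hwang and Mok \cite{HM01,HM04,Hw09}. Like Ustinovskiy \cite{Ust}, we work with the dual metric. The last step is the theorem of Liu \cite{Liu} that smooth projective equivariant compactifications of connected commutative linear algebraic groups have big tangent bundles.

Section \ref{basic} contains the definitions. In Section \ref{relative} we study singular metrics under fibrations and divisorial contractions. In Section \ref{anti} we prove the first part of Theorem \ref{main}. Section \ref{one} treats Picard number one and proves Theorem \ref{herm}. In Section \ref{big} we complete the proofs of Theorems \ref{main} and \ref{classify} and give examples.

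\section{Background materials}\label{basic}

We write psh for plurisubharmonic, and follow \cite{KM} for the minimal model program. We often use the following theorem of Grauert and Remmert \cite{GR}: on a normal complex space, a psh function defined outside an analytic set of codimension at least two extends to a psh function. In particular, it is locally bounded above.

\begin{definition}\label{def}
A \emph{semi-positive cometric} on a connected complex manifold $X$ is a psh function $q$ on $T^*X$ which is a semi-positive Hermitian form on each fiber:
$$q(\xi)=|\xi|^2=\la\xi,\xi\ra,\qquad \la\xi,\eta\ra=g^{i\bar j}\xi_i\bar\eta_j.$$
If $\det(g^{i\bar j})\not\equiv0$, we identify $q$ with the dual metric on $TX$ and call it a \emph{semi-positive singular Hermitian metric}. It is \emph{K\"ahler} if moreover
\begin{equation}\label{kahler}
g^{m\bar j}\,\p_m g^{i\bar\ell}=g^{m\bar\ell}\,\p_m g^{i\bar j}\qquad\text{almost everywhere}.
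\end{equation}
\end{definition}

The $g^{i\bar j}$ are linear combinations of locally bounded psh functions. Hence they lie in $L^\infty_{\rm loc}\cap W^{1,2}_{\rm loc}$, and \eqref{kahler} makes sense. They are also determined everywhere by their values almost everywhere. For a covector $\theta$, define the vector $v_\theta$ by $\xi(v_\theta)=\la\xi,\theta\ra$. Equation \eqref{kahler} says that $v_\theta$ and $v_{\theta'}$ commute for all local holomorphic $1$-forms $\theta,\theta'$, so it does not depend on the coordinates. For a smooth metric it is the condition $d\omega=0$, and $q$ is psh exactly when the bisectional curvature is semi-positive.

Locally, $q$ is a decreasing limit of smooth semi-positive cometrics. Therefore $\log|\tau|$ is psh or identically $-\infty$ for every holomorphic section $\tau$ of a tensor power of $T^*X$ (see \cite{BP,Raufi}). This applies in particular to $\log\det(g^{i\bar j})$. A semi-positive cometric extends across an analytic set if it is locally bounded there, or if the set has codimension at least two.

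\begin{example}\label{fields}
Holomorphic vector fields $v_1,\dots,v_N$ which span $TX$ at some point define a semi-positive singular Hermitian metric $q(\xi)=\sum|\xi(v_a)|^2$. It is K\"ahler if the $v_a$ commute.
\end{example}

The next lemma is a form of the familiar splitting of flat subbundles of semi-negative bundles (cf.\ \cite{HIM}).

\begin{lemma}\label{constant}
Let $q$ be a semi-positive cometric on $X$, and let $\gamma:S\to X$ be a holomorphic map from a manifold. Let $\eta$ be a holomorphic section of $\gamma^*T^*X$ with constant norm. Then $\la\theta,\eta\ra$ is holomorphic for every local holomorphic section $\theta$. In other words, $v_\eta$ is holomorphic.
\end{lemma}

\begin{proof}
Put $u=\la\theta,\eta\ra$. For all $\eps\in\C$ the function
$$|\eta+\eps\theta|^2-|\eta|^2=2\,\mathrm{Re}(\eps u)+|\eps|^2|\theta|^2$$
is psh. Dividing by $|\eps|$ and letting $\eps\to0$ along each ray, we get $\p\bp u=0$. The same applies to $t\theta$, where $t$ is a coordinate on $S$. Hence $dt\wedge\bp u=0$, and so $\bp u=0$.
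\end{proof}

\begin{definition}
Let $Y$ be a normal variety and $\Delta=\sum\delta_DD$ a divisor with $0\le\delta_D\le1$. A semi-positive cometric on $Y_\reg$ is \emph{adapted} to $\Delta$ if $|dz|\le C|z|^{\delta_D}$ near a general point of each $D=\{z=0\}$.
\end{definition}

\noindent The inequality does not depend on the local equation $z$. It says that the generic Lelong number of $\log|dz|$ along $D$ is at least $\delta_D$. By Siu's theorem, it suffices to check it near one point where $Y$ and $D$ are smooth.

\begin{lemma}\label{psef}
Let $Y$ be a normal $\Q$-factorial projective variety and $\sF\subset TY$ a saturated subsheaf. Let $q$ be a semi-positive cometric on $Y_\reg$ whose kernel is almost everywhere the annihilator of $\sF$. Suppose $q$ is adapted to $\Delta$, and $\sF$ is generically transverse to each component of $\Delta$. Then $\det\sF-\Delta$ is pseudo-effective.
\end{lemma}

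\begin{proof}
Outside a set of codimension two, $\sF$ is a subbundle and $q$ descends to a psh Hermitian form on $\sF^*$. The logarithm of the norm of a local generator of $\det\sF^*$ is then a psh weight on $\det\sF$. At a general point of a component $D$ of $\Delta$, the form $dz$ is part of a frame of $\sF^*$. By Hadamard's inequality, the weight is at most $\delta_D\log|z|+O(1)$ there. This gives a psh weight on $\det\sF-\Delta$ outside a set of codimension two, and it extends to $Y$.
\end{proof}

\section{Positivity of relative tangent sheaves}\label{relative}

We first show that a semi-positive singular K\"ahler metric splits along every proper fibration. For Hermitian metrics this fails already for $\P(T^*\P^2)\to\P^2$.

\begin{proposition}\label{split}
Let $f:Y\to Z$ be a proper surjective morphism of normal varieties with connected fibers, and let $q$ be a semi-positive singular K\"ahler metric on $Y_\reg$.
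\begin{enumerate}
\item There is a semi-positive singular K\"ahler metric $q_Z$ on $Z_\reg$ such that $q(f^*\eta)=q_Z(\eta)$.
\item Outside a closed pluripolar set there is a holomorphic projector $P$ of $TY$ onto $\ker df$ such that the kernel and the image of its transpose $P^*$ are $q$-orthogonal. The function $q_f(\xi)=q(P^*\xi)$ extends to a semi-positive cometric on $Y_\reg$, and $q_f\le q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta$ be a holomorphic $1$-form on an open set $V\subset Z_\reg$. The function $|f^*\eta|^2$ extends to a psh function on $f^{-1}(V)$, so it is locally bounded and constant on the fibers. This defines $q_Z$. It is psh where $f|_{Y_\reg}$ has local sections, and extends over $Z_\reg$ by boundedness. It is positive definite almost everywhere.

Where $f$ is a submersion, choose coordinates $(z^a,y^\mu)$ with $f(z,y)=z$. The indices $a,b,c,d$ refer to $z$, and $\mu,\nu$ refer to $y$. The matrix $G=(g^{a\bar b})$ depends only on $z$. By Lemma \ref{constant}, $g^{\mu\bar a}$ is holomorphic in $y$. Thus $\p_\nu g^{a\bar j}=0$ for all $j$, and \eqref{kahler} gives
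\begin{equation}\label{two}
g^{c\bar b}\p_cg^{a\bar d}=g^{c\bar d}\p_cg^{a\bar b},\qquad
g^{c\bar b}\p_cg^{a\bar\mu}=g^{c\bar\mu}\p_cg^{a\bar b}.
\end{equation}
The first identity proves (1).

Since $\log\det G$ is psh, $(\det G)^{-1}$ is in $L^4_{\rm loc}$ outside a proper analytic subset of $Z_\reg$, by the coherence of multiplier ideals. We work over the complement of this subset and write $g^{a\bar\mu}=g^{a\bar d}\,\overline{A^\mu_d}$. Approximating $G^{-1}$ by $(G+\eps I)^{-1}$ and using dominated convergence, we see that $A^\mu_d\in W^{1,1}_{\rm loc}$ and that the product rule applies. Substitute in the second identity of \eqref{two} and use the first. The result is
$$g^{c\bar b}g^{a\bar d}\,\p_c\overline{A^\mu_d}=0\qquad\text{almost everywhere}.$$
Hence $\p_c\overline{A^\mu_d}=0$. Also $\p_\nu\overline{A^\mu_d}=0$, so $A^\mu_d$ is holomorphic.

The holomorphic forms $dy^\mu-A^\mu_d\,dz^d$ are orthogonal to $f^*T^*Z$. Let $P^*$ be the projection onto their span along $f^*T^*Z$. It does not depend on the coordinates, since $q$ is definite almost everywhere. The function $q_f=q\circ P^*$ is psh and at most $q$, so it extends across the analytic sets we have removed.
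\end{proof}

Next we show that a cometric is logarithmic along an exceptional divisor. The proof uses Richberg's method of gluing psh functions, as in \cite{Dem}.

\begin{proposition}\label{log}
Let $\pi:Y\to Y'$ be a birational morphism of normal projective varieties. Suppose that its exceptional locus is a prime divisor $E$, and that $-E$ is $\Q$-Cartier and $\pi$-ample. Then every semi-positive cometric on $Y_\reg$ is adapted to $E$.
\end{proposition}

\begin{proof}
Choose $m>0$ and an affine open set $V'\subset Y'$ meeting $\pi(E)$ such that the ideal $\sO_Y(-mE)$ is invertible and is generated on $\pi^{-1}(V')$ by functions $f_1,\dots,f_N$. Let $V\Subset V'$ be a Euclidean open set meeting $\pi(E)$, and put $F=\max|f_i|$. The quotients $|f_i|/F$ are continuous, so the sets
$$K_i=\{|f_i|/F\ge 1/2\}\cap\pi^{-1}(\overline V)$$
are compact. Near $K_i\cap K_j$ the function $f_i/f_j$ is a unit. The norm of its logarithmic differential is psh, so $|d\log(f_i/f_j)|\le M$ on $K_i\cap K_j\cap Y_\reg$ for some constant $M$.

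Given $\eps>0$, choose $C>0$ with $\log(1+M/C)<\eps\log2$. On $(\pi^{-1}(V)\cap Y_\reg)\setminus E$ put
$$u_i=\log\big(C+|d\log f_i|\big)+\eps\log|f_i|,\qquad u=\max\{u_i:\ |f_i|>F/2\}.$$
Each $u_i$ is psh where $f_i\ne0$. At a point of $K_i$ where $|f_j|=F$, we have
$$u_i-u_j\le\log(1+M/C)+\eps\log(|f_i|/F),$$
and this is negative when $|f_i|/F$ is close to $1/2$. Hence $u$ is locally a maximum of finitely many psh functions. We regard it as a psh function on the complement in $V$ of an analytic set of codimension at least two. It is therefore locally bounded above on $V$.

Near a general point of $E$ over $V$, we have $|f_i|/F>1/2$ and $f_i=z^m$ for some $i$ and some local equation $z$ of $E$. So $\log|dz/z|+m\eps\log|z|$ extends to a psh function on a polydisc which does not depend on $\eps$. Apply the maximum principle on discs $|z|\le r$ and let $\eps\to0$. We find that $|dz/z|$ is bounded.
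\end{proof}

\section{K\"ahler manifolds with big anti-canonical bundles}\label{anti}

We argue by induction along the minimal model program. For singular varieties, rational connectedness does not imply bigness (Example \ref{sharp}). The induction must therefore keep track of the following obstruction.

\begin{definition}\label{pluri}
Let $(Y,\Delta)$ be a projective klt pair with a semi-positive cometric on $Y_\reg$. Let $\varphi:Y\dashrightarrow W$ be a dominant rational map to a projective manifold of dimension $d>0$. Let $\sigma\neq0$ be a rational $m$-canonical form on $W$, with $m>0$, whose divisor has simple normal crossing support and coefficients $>-m$. The rational section $\tau=\varphi^*\sigma$ of $(\Omega^d_Y)^{\otimes m}$ is a \emph{flat pluriform} on $(Y,\Delta)$ if:
\begin{enumerate}
\item[(i)] $|\tau|$ is a positive constant on a dense Zariski open set;
\item[(ii)] at a general point of each prime divisor $D=\{z=0\}$ of $Y$, either $\tau$ is holomorphic, or $\tau=O(|z|^{m(1-\delta_D)})$ as a section of $\Omega^d_Y(\log D)^{\otimes m}$.
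\end{enumerate}
\end{definition}

\begin{theorem}\label{pairs}
Let $(Y,\Delta)$ be a $\Q$-factorial projective klt pair of positive dimension, with $\Delta$ an effective $\Q$-divisor. Suppose $Y_\reg$ has a semi-positive singular K\"ahler metric $q$ adapted to $\Delta$. Then $-(K_Y+\Delta)$ is big, or $(Y,\Delta)$ has a flat pluriform.
\end{theorem}

\begin{proof}
We use induction on $\dim Y$. By Lemma \ref{psef}, $L=-(K_Y+\Delta)$ is pseudo-effective.

Suppose first that $K_Y+\Delta$ is pseudo-effective too. Then it is numerically trivial, hence torsion \cite[Corollary~V.4.9]{Nak}. Let $\tau$ be a rational $m$-canonical form with divisor $-m\Delta$. Since $q$ is adapted, $|\tau|$ is bounded near the general points of $\Delta$. So $\log|\tau|$ extends to a psh function on $Y$, and is constant. Taking for $W$ a log resolution of $(Y,\Delta)$, we see that $\tau$ is a flat pluriform.

Otherwise, by \cite{BCHM}, a finite sequence of $(K_Y+\Delta)$-flips and divisorial contractions leads to a Mori fiber space. The inverses of these maps contract no divisor. Hence $q$ induces an adapted semi-positive singular K\"ahler metric on each model. Both alternatives of the theorem are unaffected by flips. It remains to pass them up through divisorial contractions, and to treat Mori fiber spaces.

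\smallskip
\emph{Step 1. Divisorial contractions.} Let $\pi:(Y,\Delta)\to(Y',\Delta')$ contract $E$, and put $L'=-(K_{Y'}+\Delta')$. Then $L+aE=\pi^*L'$ with $a>0$. By Proposition \ref{log} and Lemma \ref{psef}, $L-bE$ is pseudo-effective, where $b=1-\delta_E>0$. If $L'$ is big, then so is
$$\Big(1+\frac ab\Big)L=\pi^*L'+\frac ab(L-bE).$$

Now let $\tau=\varphi^*\sigma$ be a flat pluriform on $(Y',\Delta')$, and view $\varphi$ as a rational map on $Y$. We claim that $\tau$ is holomorphic at a general point $y\in E$. If not, $\varphi(E)$ lies in the polar set of $\sigma$. In suitable coordinates centered at $\varphi(y)$,
$$\sigma=(\text{unit})\cdot w_1^{b_1}\cdots w_d^{b_d}\,(d\log w_1\wedge\dots\wedge d\log w_d)^{\otimes m},\qquad b_i>0.$$
After moving $y$ slightly in $E$, each $\varphi^*w_i$ is a unit times a power of $z$, and at least one of them vanishes on $E$. By Proposition \ref{log}, the norms $|d\log\varphi^*w_i|$ are bounded. So $|\tau|$ tends to $0$ along $E$, which contradicts (i). Thus $\tau$ is a flat pluriform on $(Y,\Delta)$.

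\smallskip
\emph{Step 2. The base of a Mori fiber space.} Let $f:Y\to Z$ be a Mori fiber space for $(Y,\Delta)$. If $Z$ is a point, $L$ is ample. Assume $\dim Z>0$. Then $Z$ is $\Q$-factorial. Since the relative Picard number is one, every vertical prime divisor $D$ satisfies $f^*\overline D=e_DD$ for a prime divisor $\overline D\subset Z$ and an integer $e_D\geq1$. Define $\Delta_Z=\sum\delta_{\overline D}\overline D$ by
\begin{equation}\label{coef}
1-\delta_{\overline D}=(1-\delta_D)/e_D .
\end{equation}
At a general point of $D$ we can write $f^*t=z^{e_D}$, where $t$ is an equation of $\overline D$. For the metric $q_Z$ of Proposition \ref{split} this gives
$$|dt|\le C|z|^{e_D-1+\delta_D}=C|t|^{\delta_{\overline D}}.$$
So $q_Z$ is adapted to $\Delta_Z$.

The pair $(Z,\Delta_Z)$ is klt, by the following standard argument. Choose an ample divisor $A$ on $Z$ and an effective $H\sim_\Q L+f^*A$ such that $(Y,\Delta+H)$ is klt. By the canonical bundle formula \cite[Theorem~0.2]{Amb}, on a suitable resolution $\mu:Z'\to Z$ we have $\mu^*A\sim_\Q K_{Z'}+B'+M'$. Here $M'$ is nef, and the discriminant $B'$ has simple normal crossing support and coefficients $<1$. The negativity lemma gives $\mu^*\mu_*M'\ge M'$. Hence $\mu^*(K_Z+\mu_*B')\le K_{Z'}+B'$, and $(Z,\mu_*B')$ is klt. The coefficient of $\overline D$ in $\mu_*B'$ is one minus the log canonical threshold of $f^*\overline D$ over the generic point of $\overline D$. So $\mu_*B'\ge\Delta_Z\ge0$, and $(Z,\Delta_Z)$ is klt.

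\smallskip
\emph{Step 3. Conclusion.} By induction, the theorem holds for $(Z,\Delta_Z)$. A flat pluriform on $(Z,\Delta_Z)$ pulls back to one on $(Y,\Delta)$. Indeed, (i) follows from Proposition \ref{split}(1). Condition (ii) is clear along horizontal divisors, and follows from \eqref{coef} along vertical ones.

Suppose finally that $L_Z=-(K_Z+\Delta_Z)$ is big. Let $\sF\subset TY$ be the saturated relative tangent sheaf, and let $\Delta^h$ be the horizontal part of $\Delta$. From $K_Y=-\det\sF+f^*K_Z+\sum(e_D-1)D$ and \eqref{coef} we get
$$L-f^*L_Z=\det\sF-\Delta^h.$$
The cometric $q_f\le q$ is adapted to $\Delta^h$, so this divisor is pseudo-effective by Lemma \ref{psef}. Since $L$ is $f$-ample and $L_Z$ is big, $L+Nf^*L_Z$ is big for large $N$. Therefore
$$(N+1)L=(L+Nf^*L_Z)+N(L-f^*L_Z)$$
is big.
\end{proof}

We can now prove the first part of Theorem \ref{main}.

\begin{theorem}\label{first}
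Let $X$ be a compact K\"ahler manifold with a semi-positive singular K\"ahler metric. Then conditions {\rm(1), (2)} and {\rm(3)} of Theorem \ref{main} are equivalent, and they hold if $TX$ is big.
\end{theorem}

\begin{proof}
Suppose $X$ is projective and rationally connected. By (ii), a flat pluriform on $(X,0)$ is holomorphic in codimension one, hence everywhere. But the positive tensor powers of $T^*X$ have no nonzero sections \cite[IV.3.8]{Kol}. So $K_X^{-1}$ is big by Theorem \ref{pairs}. Also the Todd genus $\chi(\sO_X)$ equals $1$, which gives (3).

Suppose (1) fails. A compact K\"ahler manifold with a semi-positive singular Hermitian metric has a smooth fibration, with rationally connected very general fiber, onto a finite \'etale quotient of a torus (\cite{HIM} in the projective case, \cite[Theorem~1.1]{MQ} in general). Hence a finite \'etale cover $\tilde X$ has a holomorphic $1$-form $\eta\ne0$. Its norm is psh, so it is a positive constant. By Lemma \ref{constant}, $v_\eta$ is a holomorphic vector field, and it has no zeros since $\eta(v_\eta)=|\eta|^2$. By Bott's theorem \cite{Bott}, all Chern numbers of $\tilde X$, and so of $X$, vanish. If $K_X^{-1}$ were big, $\tilde X$ would be projective, and $\mathrm{Aut}^0(\tilde X)$ would act faithfully on a pluri-anti-canonical system. It would then be a linear algebraic group, and $v_\eta$ would have a zero by Borel's fixed point theorem. So (2) and (3) both fail.

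Finally, let $TX$ be big. Then $X$ is Moishezon, hence projective, and some $S^mTX$ contains an ample invertible subsheaf. Let $A$ be its saturation and put $Q=S^mTX/A$. The metric induced on $Q^*\subset S^mT^*X$ shows that $\det Q$ is pseudo-effective. So $\det S^mTX=A\otimes\det Q$ is big, and it is a positive power of $K_X^{-1}$.
\end{proof}

\section{Fano manifolds of Picard number one with semi-positive tangent bundles}\label{one}

In this section $X$ is a Fano manifold of Picard number one, and $\sK$ is a dominating family of rational curves of minimal degree. We recall some facts from \cite[II.3, IV.2]{Kol} and \cite{HM04}.

A general member of $\sK$ is \emph{standard}: it is given by an immersion $\gamma:\P^1\to X$ with
$$\gamma^*TX\cong\sO(2)\oplus\sO(1)^{p}\oplus\sO^{n-1-p}.$$
The global sections of $\gamma^*T^*X$ span the annihilator of the positive part $T^+_\gamma=\sO(2)\oplus\sO(1)^p$. A general member avoids any given subvariety of codimension two. It meets any given prime divisor, since the Picard number is one, and it does so transversally.

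For general $x$, the \emph{variety of minimal rational tangents} $\sC_x\subset\P(T_xX)$ is the closure of the set of tangent directions of the standard curves through $x$. Its affine tangent space at a general point is the fiber of $T^+_\gamma$. Either all its components are linear subspaces, or none is. We speak of the \emph{linear} and the \emph{non-linear} case. The following lemma is well known.

\begin{lemma}\label{generate}
If the general members of $\sK$ are tangent to a foliation $\sF\subset TX$, then $\sF=TX$.
\end{lemma}

\begin{proof}
A general member avoids the singular set of $\sF$ and lies in a leaf. So $TX/\sF$ carries the Bott connection along it and has degree zero. Hence $\det(TX/\sF)$ is trivial. If $\sF\neq TX$, this gives a nonzero holomorphic form of positive degree on a Fano manifold, which is impossible.
\end{proof}

In the non-linear case, no component of $\sC_x$ is a cone \cite[Proposition~13]{HM04}. So for general $x$ we have the following property:
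\begin{itemize}
\item[$(*)$] if $v\in T_xX$ lies in $T^+_\gamma$ for all $\gamma$ in a non-empty Euclidean open set of standard curves through $x$, then $v=0$.
\end{itemize}

\begin{theorem}\label{nonlinear}
Suppose $\sC_x$ is non-linear, and let $q$ be a semi-positive cometric on $X$.
\begin{enumerate}
\item We have $q=\sum c_{ab}\,v_a\otimes\bar v_b$ with $c_{ab}\in\C$ and $v_a\in H^0(X,TX)$.
\item If $q$ is a semi-positive singular K\"ahler metric, then $X$ is an equivariant compactification of $\G_a^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the following equations for a local vector field $v$:
\begin{equation}\label{system}
\frac{\p}{\p t}\,\eta\big(v(\gamma(t))\big)=0\qquad\text{for all standard $\gamma$ and all $\eta\in H^0(\P^1,\gamma^*T^*X)$}.
\end{equation}
Each is a linear condition on the $1$-jet of $v$ at $\gamma(t)$, and depends algebraically on $(\gamma,\eta,t)$. Over a dense Zariski open set $X^0$, on which we may assume $(*)$, these conditions span an algebraic subbundle of $(J^1TX)^*$. So \eqref{system} defines a coherent $\mathcal D$-module $\mathcal M$ on $X^0$.

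\smallskip
\emph{Step 1. For every local holomorphic $1$-form $\theta$, the field $v_\theta$ is a distribution solution.} Let $\gamma$ be a standard curve with $\gamma(0)\in X^0$. It is free, so it lies in a family $\gamma_s$ of standard curves, with $s$ near $0\in\C^{n-1}$, such that $(t,s)\mapsto\gamma_s(t)$ is a coordinate chart at $\gamma(0)$. Any $\eta$ extends to a holomorphic family $\eta_s\in H^0(\P^1,\gamma_s^*T^*X)$, which we regard as a $1$-form on the chart. The norm of $\eta_s$ is subharmonic on $\P^1$, hence constant. By Lemma \ref{constant}, $\eta_s(v_\theta)=\overline{\la\theta,\eta_s\ra}$ is anti-holomorphic in $t$. So it is annihilated by $\p/\p t$. Near each point of $X^0$, finitely many equations of this form generate the system.

\smallskip
\emph{Step 2. The system has finite rank.} Let $\xi\in T_x^*X$ lie in the characteristic variety of $\mathcal M$. The symbol of \eqref{system} at $\xi$ is not injective. So there is $v\ne0$ with $\xi(\gamma'(0))\,\eta(v)=0$ for all $(\gamma,\eta)$ with $\gamma(0)=x$. By $(*)$, $\xi$ annihilates the linear span $W_x$ of the vectors $\gamma'(0)$. Thus the sections of the distribution $W$, viewed as functions on $T^*X^0$, vanish on the characteristic variety.

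By Gabber's theorem \cite{Gab}, the ideal of the reduced characteristic variety is closed under Poisson brackets. By Lemma \ref{generate}, the iterated brackets of sections of $W$ span $TX$ generically. After shrinking $X^0$, the characteristic variety therefore lies in the zero section, and $\mathcal M$ is a vector bundle with flat connection. Consequently the holomorphic solutions form a local system $\fa$ of finite rank. Locally, every distribution solution is a combination of a basis of $\fa$ with anti-holomorphic coefficients.

\smallskip
\emph{Step 3. Holomorphic solutions extend to rational vector fields.} Let $B$ be a prime divisor in $X\setminus X^0$. Let a general curve $\gamma$ meet it transversally at $b$, and let $V$ be a small polydisc around $b$. Let $v$ be a solution near a point of $\gamma$ in $V\setminus B$, and let $v'$ be its continuation once around $B$. The loop can be taken inside any standard curve close to $\gamma$, and $\eta(v)$ is constant along that curve. So $v'-v$ takes values in $T^+$ along all these curves, and $v'=v$ by $(*)$.

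By $(*)$ again, we can choose $n$ charts as in Step 1, built from curves close to $\gamma$ and covering a common neighborhood of $b$, whose $1$-forms $\eta^1,\dots,\eta^n$ are generically independent. Each function $\eta^i(v)$ is constant along curves transverse to $B$, so it extends across $B$. Hence $v$ is meromorphic at $b$. Since $X$ is simply connected, $\fa$ has trivial monodromy. We identify it with a finite-dimensional space of rational vector fields on $X$.

No nonzero $v\in\fa$ vanishes along a prime divisor of $X$. Otherwise all the constants $\eta(v)$ on a general curve would vanish, contradicting $(*)$.

\smallskip
\emph{Step 4. Proof of {\rm(1)}.} Let $(v_a)$ be a basis of $\fa$. By Steps 1 and 2, $q=\sum v_a\otimes\bar w_a$ on $X^0$, where the $w_a$ are holomorphic vector fields on $X^0$. Since $q$ is Hermitian, polarization gives
$$\sum v_a(x)\otimes\overline{w_a(y)}=\sum w_a(x)\otimes\overline{v_a(y)}.$$
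Hence $w_a\in\fa$, and $q=\sum c_{ab}v_a\otimes\bar v_b$ is an element of $\fa\otimes\bar\fa$.

Let $B=\{t=0\}$ be a prime divisor, in coordinates $(t,s)$ at a general point. Choose the basis so that $v_a=t^{-m_a}(u_a(s)+O(t))$, where the $u_a$ with a given value of $m_a$ are linearly independent over $\C$. By Step 3, all $m_a\ge0$. Put $m=\max\{m_a+m_b:c_{ab}\ne0\}$ and suppose $m>0$. As $q$ is locally bounded, $|t|^mq$ tends to zero when $t=re^{\sqrt{-1}\phi}\to0$. Thus
$$\sum_{m_a+m_b=m}c_{ab}\,e^{\sqrt{-1}(m_b-m_a)\phi}\,u_a(s)\otimes\overline{u_b(s)}=0\qquad\text{for all $\phi$ and $s$}.$$
Separating the Fourier modes and polarizing, we find that all these $c_{ab}$ vanish, a contradiction. So $q\in\fa_B\otimes\bar\fa_B$, where $\fa_B\subset\fa$ consists of the fields with no pole along $B$. Intersecting over all $B$ proves (1).

\smallskip
\emph{Step 5. Proof of {\rm(2)}.} Write $q$ as in (1), and take coordinates at a point $x_0$ where $q$ is definite. The global holomorphic vector fields
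$$V_j=\sum c_{ab}\,\overline{v_b^j(x_0)}\,v_a\qquad(1\le j\le n)$$
form a basis of $T_{x_0}X$. Equation \eqref{kahler} is now an identity between power series in $z$ and $\bar z$. Setting $\bar z=\bar x_0$ gives $[V_j,V_\ell]=0$. Let $A$ be the Zariski closure, in the linear algebraic group $\mathrm{Aut}(X)$, of the group generated by the $V_j$. It is connected and commutative, and has an open orbit. It acts freely on this orbit because it acts faithfully on $X$. So $A\cong\G_a^r\times\G_m^{n-r}$, and the $V_j$ are a basis of its Lie algebra.

To see that $r=n$ we use the Euler field, as in \cite{FH}. Take local coordinates $y^j$ with $V_j=\p/\p y^j$, and put $e=\sum y^jV_j$. The functions $\eta(V_j)$ are holomorphic on $\P^1$, hence constant. So $\p_t\,\eta(e)=\eta(\gamma')$, which vanishes since $\gamma'$ lies in $T_\gamma^+$. Thus $e$ solves \eqref{system}, and the $y^j$ are rational functions by Step 3. Every invariant $1$-form on $A$ is then the differential of a rational function, which excludes a factor $\G_m$.
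\end{proof}

\begin{proof}[Proof of Theorem \ref{herm}]
If $q$ is definite at some point, then by Theorem \ref{nonlinear}(1) the holomorphic vector fields span the tangent space there. So $\mathrm{Aut}(X)$ has an open orbit. The converse is Example \ref{fields}.
\end{proof}

We turn to the linear case, which includes the case of finite $\sC_x$. Put $k=p+1$. We use the following structure theorem (\cite[Theorem~3.1]{Ara}, \cite[Propositions~2.1 and 2.2]{Hw07}). There are a normal variety $X'$, a finite surjective morphism $\nu:X'\to X$, and a dense Zariski open set $U\subset X'$ with a $\P^k$-bundle structure $f:U\to Z$, such that:
\begin{itemize}
\item $\nu$ is \'etale on $U$;
\item the general members of $\sK$ are the images of lines in the fibers of $f$;
\item for general $x\in X$, the subspaces $d\nu(\ker df_{x'})\subset T_xX$, with $x'\in\nu^{-1}(x)$, meet pairwise in $0$.
\end{itemize}

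\begin{theorem}\label{linear}
If $\sC_x$ is linear and $X$ has a semi-positive singular K\"ahler metric $q$, then $X\cong\P^n$.
\end{theorem}

\begin{proof}
If $\deg\nu=1$, Lemma \ref{generate} shows that $Z$ is a point, and $X\cong\P^n$. Suppose $\deg\nu>1$. Since $X$ is simply connected, $\nu$ has a non-empty branch divisor $B$. The foliation $\ker df$ is tangent to each ramification divisor of $\nu$, because its general leaves are compact and lie in $U$.

Apply Proposition \ref{split} to $f$ and $\nu^*q$. Choose a general curve $\gamma$ through a general point $x$ such that $q$ is definite at $x$ and the projector $P$ is holomorphic near $\nu^{-1}(x)$. Put $L_0=T_\gamma^+$, a bundle of rank $k$ and degree $k+1$.

Since $\gamma$ meets $B$ transversally, some component of the normalization of $\P^1\times_XX'$ is ramified over $\P^1$. It has at least two branch points $b_1,b_2$. Let $C\to\P^1$ be its Galois closure, with group $\Gamma$, and let $c\in C$ lie over $x$. The component gives distinct lifts $\gamma_1,\dots,\gamma_d:C\to X'$, with $d\ge2$, which $\Gamma$ permutes transitively. Outside a finite subset of $C$, they define rank $k$ subbundles $L_i=d\nu(\gamma_i^*\ker df)$ of the pull-back of $TX$. The fibers of $L_0,L_1,\dots,L_d$ at $c$ meet pairwise in $0$.

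\smallskip
\emph{Step 1. Sections of $L_i$.} Let $\eta\in H^0(\P^1,\gamma^*T^*X)$. Along $\gamma_i$, the function $q_f(\nu^*\eta)\le|\eta|^2$ is bounded and subharmonic outside a finite subset of $C$. So it is constant. By Lemma \ref{constant} for $q_f$, the formula
$$\theta(u_i(\eta))=\la\nu^*\theta,\nu^*\eta\ra_{q_f}$$
defines a holomorphic section $u_i(\eta)$ of $L_i$. Since $|\theta(u_i(\eta))|\le|\theta||\eta|$, it extends to a holomorphic section of the pull-back of $TX$ on all of $C$.

At $c$, the vector $u_i(\eta)$ is the orthogonal projection of $v_\eta$ to $L_i$, and $v_\eta$ ranges over $L_0^\perp$. Since $L_i\cap L_0=0$, the vectors $u_i(\eta)(c)$ fill the fiber of $L_i$.

\smallskip
\emph{Step 2. Their differences.} For $\eta'\in H^0(\P^1,\gamma^*T^*X)$, the function $\eta'(u_i(\eta))$ is constant on $C$. By transitivity of $\Gamma$, it does not depend on $i$. Hence the linear span $S$ of all the differences $u_i(\eta)-u_j(\eta)$ consists of sections of the pull-back of $L_0$. Every element of $S$ has trace zero under $\Gamma$.

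Near $c$, each $u\in S$ equals $v_\beta$ for a holomorphic covector field $\beta$, because $P$ is holomorphic. The function $|\beta|^2=\beta(u)$ is real and holomorphic, hence constant. So $u(c)=0$ implies $u=0$, and $\dim S\le k$. On the other hand, fix $i\ne j$. Since $L_i\cap L_j=0$, Step 1 shows that the differences $u_i(\eta)-u_j(\eta)$ already form a space of dimension at least $k$. Therefore $S$ spans $L_0$ at $c$, and
\begin{equation}\label{diff}
S=\{u_i(\eta)-u_j(\eta):\ \eta\in H^0(\P^1,\gamma^*T^*X)\}\qquad\text{for each pair $i\ne j$}.
\end{equation}

\smallskip
\emph{Step 3. The branch points.} Let $c'\in C$ lie over $b_1$ or $b_2$. Its stabilizer in $\Gamma$ sends some $\gamma_i$ to some $\gamma_j$ with $j\ne i$. Then $\gamma_i(c')=\gamma_j(c')$ is a general point of a ramification divisor. In suitable coordinates there, $\nu(w,y)=(z,y)$ with $z=w^e$, and the foliation $\ker df$ is regular and tangent to $\{w=0\}$. So its tangent vectors satisfy $|dw(u)|\le C_1|w|\sum_l|dy^l(u)|$. Hence
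$$|dz(u)|\le eC_1|z|\sum_l|dy^l(u)|\qquad\text{for $u$ in $L_i$ or $L_j$, near $c'$}.$$
By \eqref{diff}, $dz(u)/z$ is bounded near $c'$ for every $u\in S$.

Let $L\subset L_0$ be the subsheaf on $\P^1$ of sections tangent to $B$ at $b_1$ and $b_2$. We have shown that $S$ consists of holomorphic sections of the pull-back of $L$. Since $L_0$ contains $\gamma'$, which is transverse to $B$, the bundle $L$ has rank $k$ and degree $k-1$. So $\chi(L^*)=1$, and there is a nonzero homomorphism $\lambda:L\to\sO_{\P^1}$. For $u\in S$, the function $\lambda(u)$ is constant on $C$ and has trace zero, so it vanishes. But $S$ spans $L$ generically. This is a contradiction.
\end{proof}

\section{K\"ahler manifolds with big tangent bundles}\label{big}

In this section we reduce to Picard number one and finish the proofs.

\begin{theorem}\label{product}
Let $X$ be a Fano manifold on which every effective divisor is nef. If $X$ has a semi-positive singular K\"ahler metric, then $X$ is a product of Fano manifolds of Picard number one which are equivariant compactifications of vector groups.
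\end{theorem}

\begin{proof}
In Picard number one, this follows from Theorems \ref{nonlinear} and \ref{linear}. Otherwise let $R_1,\dots,R_r$, with $r\ge2$, be the extremal rays of $X$, and let $f_i$ be their contractions. The nef and pseudo-effective cones coincide, so every big class is ample and each $f_i$ is of fiber type. Let $\sF_i\subset TX$ be the saturated relative tangent sheaf of $f_i$. By Proposition \ref{split} and Lemma \ref{psef}, $\det\sF_i$ is pseudo-effective, hence nef.

Let $C_j$ be a general free rational curve in a general fiber of $f_j$. It avoids the singular sets of all the $\sF_i$, and $TX/\sF_j$ is trivial along it. For $i\ne j$ the morphism $(f_i,f_j)$ is finite, so $\sF_i\to TX/\sF_j$ is injective at a general point of $C_j$. Thus $\det\sF_i\cdot C_j\le0$, and we obtain
$$\det\sF_i\cdot C_j=0\quad(i\ne j),\qquad\det\sF_j\cdot C_j=-K_X\cdot C_j.$$
Since $X$ is Fano, it follows that $\bigotimes_i\det\sF_i\cong K_X^{-1}$.

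By the base point free theorem, a multiple of $\det\sF_i$ defines a morphism. It factors through $f_j$ for $j\ne i$, and is finite on the fibers of $f_i$. Its differential kills the $\sF_j$ with $j\neq i$ and is generically injective on $\sF_i$. Hence $\bigoplus\sF_i\to TX$ is injective. If $N$ is its rank, its $N$-th exterior power is a nonzero section of $\Lambda^NTX\otimes K_X=\Omega_X^{n-N}$. So $N=n$, and the section is a nonzero constant. As the $\sF_i$ are reflexive, $TX=\bigoplus\sF_i$.

A rationally connected manifold whose tangent bundle is a direct sum of two subbundles, one of them integrable, is a corresponding product \cite[Theorem~1.4]{Hor}. So $X$ is a product of two Fano manifolds of positive dimension. Every effective divisor on a factor is nef, and each factor has a semi-positive singular K\"ahler metric by Proposition \ref{split}(1). We conclude by induction on the dimension.
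\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{classify}]
The first part of Theorem \ref{main} is Theorem \ref{first}. Suppose every effective divisor on $X$ is nef. If (2) holds, then $X$ is projective and $K_X^{-1}$ is in the interior of the nef cone, which gives (4). If (4) holds, then $X$ is an equivariant compactification of $\G_a^n$ by Theorem \ref{product}. So $TX$ is big by Liu's theorem \cite[Theorem~1.2]{Liu}, which gives (5). We already know $(5)\Rightarrow(2)$, and $(4)\Rightarrow(6)\Rightarrow(3)$ is clear.

In Theorem \ref{classify}, $(1)\Rightarrow(2)$ follows from Theorems \ref{main} and \ref{product}. The converse follows from Example \ref{fields} and Liu's theorem.
\end{proof}

\begin{example}\label{sharp}
(a) By Example \ref{fields}, every smooth projective toric variety has a semi-positive singular K\"ahler metric. A toric surface with at least $12$ invariant curves is rational and has $c_1^2\le0$. So in Theorem \ref{main}, condition (1) alone implies neither (4) nor (6).

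(b) The Mukai--Umemura threefold is Fano with $b_2=1$, and $\mathrm{SL}_2(\C)$ acts on it with an open orbit. So it has a semi-positive singular Hermitian metric. Its tangent bundle is not big \cite{HL}. Hence $(4)\Rightarrow(5)$ fails for Hermitian metrics.

(c) Let $E$ be an elliptic curve, and let $Y$ be the quotient of $E\times\P^1$ by $(z,w)\mapsto(-z,-w)$. It is a rational surface with eight nodes, and $-K_Y$ is not big. The product of the flat and Fubini--Study metrics descends to $Y_\reg$. So $(1)\Rightarrow(2)$ fails for klt varieties, and the second alternative in Theorem \ref{pairs} is needed even when $Y$ is rational.
\end{example}

Smooth projective toric varieties do have big tangent bundles \cite{Hsiao}, so Example \ref{sharp}(a) leaves the following question open.

\begin{question}
Let $X$ be a rationally connected projective manifold with a semi-positive singular K\"ahler metric. Is $TX$ big even if some effective divisor on $X$ is not nef?
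\end{question}

\end{document}
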